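# Optimal persistence time for the three-dimensional Navier–Stokes equations in $H^s$, $s>\frac52$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best existence time that the $H^s$ norm, $s>\frac52$, can guarantee for the three-dimensional Navier–Stokes equations with a force in $L^1_tH^s$. Scaling suggests the exponent $\frac4{2s-1}$, while the best known result, due to Robinson, Sadowski and Silva, has the exponent $\frac5{2s}$. We prove that the first exponent is not attainable, and that the second is optimal unless the unforced equations are globally regular. The main step is an exact controllability theorem: large-scale stirring produces any prescribed flow at the viscous scale, at nearly the cost of the stirring alone.

## 1. Introduction

This paper concerns the incompressible Navier–Stokes equations (NSE) in $\mathbb R^3$,
$$\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0.\tag{1.1}$$

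For $f=0$ and $\frac12<s<\frac52$, the strong solution is known to live for a time
$$T\gtrsim\|u_0\|_{\dot H^s}^{-\frac4{2s-1}};\tag{1.2}$$
see [6, 11, 16, 18]. This bound is dictated by scaling. It is called optimal because any better exponent would imply global regularity. For $s>\frac52$, Robinson, Sadowski and Silva [18] obtained only
$$T\gtrsim\|u_0\|_{L^2}^{\frac5{2s}-1}\,\|u_0\|_{\dot H^s}^{-\frac5{2s}}.\tag{1.3}$$
At unit energy this is much shorter than (1.2), and its proof makes no use of viscosity. McCormick et al. [16] asked whether the scaling rate can be reached for $s>\frac52$. Biswas, Hudson and Tian [3] carried these existence times over to analytic Gevrey classes on the torus, and described (1.3) as the best known time but not the optimal one.

The bound (1.3) extends at once to forces in $L^1_tH^s$. Our aim is to show that, in this setting, it is (1.3) and not (1.2) that gives the true exponent. We summarize the results below.

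1. Theorem 2.1 shows that (1.3) is optimal in the same sense as (1.2): any improvement of its exponent would imply global regularity of the unforced NSE. The same optimality follows from a forced singularity that obeys polynomial bounds. Under either hypothesis, viscosity does not prolong the inviscid existence time by any power of the Reynolds number (Corollary 2.2).

2. Theorem 2.2 needs no such hypothesis. Using only the forced singularity of OpenAI [17], it shows that (1.2) fails by a power for every $s>\frac52$. Rescaling a singular solution, as in the density results of [5], cannot give this, since (1.2) is scale invariant.

3. Both results rest on Theorem 2.3. A unit velocity gradient on a ball of radius $L$ has $\dot H^s$ norm of order $L^{5/2-s}$, which is small for $s>\frac52$. We use such flows to amplify exponentially small waves. The Reynolds stress of the waves creates the prescribed velocity field. A compression, later undone, then lets viscosity erase the waves while leaving that field intact.

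   Several ingredients are borrowed. Waves on linear flows go back to Kelvin and to Craik and Criminale [12]. Amplifying a tiny force through an instability is the idea of [9, 17], and rotating shear is the instability used in [17]. Generating low frequencies from high ones is familiar from [1, 4, 7, 13]. Passing through a large auxiliary flow is in the spirit of Coron's return method [10].

4. The results have limits. Our force has the full size that the norm allows, and it is not a small perturbation. The stirring creates vorticity and then removes it, which an unforced ideal flow cannot do. Thus we do not decide whether (1.3) is optimal for $f=0$, although any improvement would need an argument that breaks down under forcing. We determine the exponent and not the constant.

## 2. Main results

### 2.1. Functional analytic framework

Let $s>\frac52$. For divergence-free $u_0\in H^s$ and $f\in L^1(0,\infty;H^s)$, the NSE have a unique maximal solution $u\in C([0,T^*);H^s)$. We measure the data by
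$$\mathcal N_\sigma=\|u_0\|_{\dot H^\sigma}+\|f\|_{L^1(0,\infty;\dot H^\sigma)}.$$
The scaling $u\mapsto\kappa u(\kappa x,\kappa^2t)$ acts by
$$\mathcal N_\sigma\mapsto\kappa^{\sigma-\frac12}\mathcal N_\sigma,\qquad T^*\mapsto\kappa^{-2}T^*.\tag{2.1}$$
The *guaranteed existence time* at unit energy is
$$\mathcal T_s(H)=\inf\{T^*:\ \mathcal N_0\le1,\ \mathcal N_s\le H\}.$$

We write $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\operatorname{div}(a\otimes b)=\sum_j\partial_j(a_jb)$. The Leray projection is $\mathbb P$. The spectrum of a function is the support of its Fourier transform.

### 2.2. Singular solutions

We use the following result of [17]; see also [14, Corollary 1.3].

**Theorem O.** *There are $g\in C_c^\infty(\mathbb R^3\times(0,\infty))$ and a smooth solution $v$ of (1.1) on $\mathbb R^3\times[0,1)$, with force $g$ and zero initial data, such that $v(t)$ is supported in a fixed compact set and $\|v(t)\|_{L^\infty}\to\infty$ as $t\to1$.*

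For the sharp exponent we need one of two hypotheses.

**(A)** Some divergence-free Schwartz datum gives a solution of (1.1) with $f=0$ that blows up in finite time.

**(B)** In Theorem O one can arrange that all derivatives of $g$ vanish at $(x,t)=(0,1)$, that $v$ is smooth on $(\mathbb R^3\times[0,1])\setminus\{(0,1)\}$, and that for some $d\ge1$ and all $\alpha$,
$$|\partial_{x,t}^\alpha v|\le C_\alpha(|x|+1-t)^{-d(1+|\alpha|)}.\tag{2.2}$$

Hypothesis (A) is the failure of global regularity. An unforced singularity has been announced by Alpöge and Buckmaster [2], but we do not rely on it.

In (B), the flatness of $g$ is proved in [14, (1.13)]. Smoothness away from the singular point is recorded in [8, Section 1]. The bound (2.2) says that each derivative costs a fixed power of the scale, which is how those solutions are built [15, Section 1.2]. We have not verified (2.2) in the cited papers, so we keep (B) as a hypothesis.

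### 2.3. Main results

**Theorem 2.1.** *Assume (A) or (B). Let $s>\frac52$ and $\epsilon>0$. For all sufficiently large $H$,*
$$c_sH^{-\frac5{2s}}\le\mathcal T_s(H)\le H^{-\frac5{2s}+\epsilon}.$$
*The lower bound holds without any hypothesis. Under (A), the force in the examples vanishes on a time interval ending at the singularity.*

**Corollary 2.1.** *Suppose that $\mathcal T_s(H)\gtrsim H^{-\vartheta}$ for large $H$, for some $s>\frac52$ and some $\vartheta<\frac5{2s}$. Then the unforced NSE are globally regular for all Schwartz data.*

**Corollary 2.2.** *Assume (A) or (B). Let $m\ge3$ be an integer and $0<\epsilon<1$. For every sufficiently small viscosity $\nu$ there is a force with $\|f\|_{L^1_tH^m}\le1$ for which the solution starting from rest blows up before time $\nu^{-\epsilon}$.*

By comparison, (1.2) would give a lifespan of order at least $\nu^{-(2m-5)/(2m-1)}$.

**Theorem 2.2.** *For every $s>\frac52$ there is $c>0$ such that $\mathcal T_s(H)\le H^{-\frac4{2s-1}-c}$ for all sufficiently large $H$.*

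**Theorem 2.3.** *Let $m\ge3$ be an integer and $0<\epsilon<1$. For every sufficiently small $\gamma>0$ there is an integer $M$ such that the following holds for each $B>0$ and all sufficiently large $L$. Put $\lambda=L^\gamma$, and let $V$ be divergence free with*
$$|\partial^\alpha V(x)|\le B\langle x/\lambda\rangle^{-2-|\alpha|},\qquad|\alpha|\le M.\tag{2.3}$$
*Then (1.1) has a solution $u\in C([0,1];H^m)$ with $u(0)=0$, $u(1)=V$ and*
$$\|f\|_{L^1(0,1;\dot H^\sigma)}\le L^{\frac52-\sigma+\epsilon},\qquad0\le\sigma\le m.\tag{2.4}$$

**Remark 2.1.** The proof gives $f=\partial_tU+(U\cdot\nabla)U+f'$. Here $U$ is an explicit flow at scale $L$ that does not depend on $V$, and $f'$ satisfies (2.4) with an extra factor $L^{-2}$. For a fixed Schwartz field $V$, the bound (2.4) tends to zero as $L\to\infty$ whenever $\sigma>\frac52+\epsilon$.

**Remark 2.2.** The Sobolev–Gevrey norms of [3] dominate the $H^s$ norm. The upper bounds above therefore also limit the persistence time in those norms for the forced problem in $\mathbb R^3$.

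Section 3 collects the tools. Section 4 proves Theorem 2.3, and Section 5 deduces the other results. Section 6 is an appendix containing the proofs of two lemmas.

## 3. Preliminaries

**Lemma 3.1** ([18]). *For $s>\frac52$ and smooth divergence-free $u$,*
$$|((u\cdot\nabla)u,u)_{\dot H^s}|\le c_s\|u\|_{L^2}^{1-\frac5{2s}}\|u\|_{\dot H^s}^{2+\frac5{2s}}.$$

### 3.1. Perturbations of a linear flow

For a positive definite matrix $G$, let $\Pi_G$ be the Fourier multiplier
$$\Pi_G(k)z=z-\frac{Gk\cdot z}{Gk\cdot k}\,k.$$
Then $\Pi_Gz-z$ is a gradient, $G\Pi_Gz$ is divergence free, and $\Pi_I=\mathbb P$.

Let $G(t)$ be positive definite with determinant one, and let $J(t)$ be antisymmetric. Suppose both are smooth on $[0,T_0]$ and $G(T_0)=I$. Define $F$ and $A$ by
$$F^T\dot F=\tfrac12\Big(\tfrac d{dt}G^{-1}+J\Big),\qquad F(T_0)=I,\qquad A=\dot FF^{-1}.$$
Taking symmetric and antisymmetric parts gives $F^TF=G^{-1}$ and $F^T(A-A^T)F=J$. In particular, $F$ exists on $[0,T_0]$ and $\operatorname{tr}A=0$. Put
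$$\mathcal L=\nabla\cdot G\nabla-\mathbb PJG\Pi_G,\qquad Q(z)=G\Pi_Gz\otimes\Pi_Gz.$$

**Lemma 3.2.** *Suppose that $\partial_tz-\mathcal Lz+\mathbb P\operatorname{div}Q(z)=\mathbb Ph$. Then $w(x,t)=F^{-T}(\Pi_Gz)(F^{-1}x,t)$ is divergence free and, up to a gradient,*
$$\partial_tw-\Delta w+\operatorname{div}(Ax\otimes w+w\otimes Ax+w\otimes w)=F^{-T}h(F^{-1}x,t).$$

*Proof.* Let $y=F^{-1}x$ and $\tilde z=\Pi_Gz$. Then $\nabla_x=F^{-T}\nabla_y$, $F^{-1}w=G\tilde z$ and $\frac d{dt}F^{-T}=-A^TF^{-T}$. Hence $w$ is divergence free, and the left side equals
$$F^{-T}\big[\partial_t\tilde z-\nabla\cdot G\nabla\tilde z+JG\tilde z+\operatorname{div}Q(z)\big].$$
The bracket differs from $h$ by a $y$-gradient, and $F^{-T}$ turns this into an $x$-gradient. ∎

### 3.2. Parameters and weighted spaces

With $\lambda=L^\gamma$, set
$$\mu=\lambda^{10},\quad\delta=\lambda^{-c_1},\quad\eta=\delta^3,\quad K=\lambda^{c_2},\quad a=K/\delta,\quad\tau=\lambda^{-c_3},$$
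$$R=\lambda^{-c_4}L,\qquad\ell=\lambda^{-2c_4}L.$$
The letter $C_0$ denotes absolute constants, and $C_i$ denotes constants that depend only on $c_1,\dots,c_i$. We choose $c_1,\dots,c_4$ in this order, with $c_{i+1}$ large compared with every $C_i$ that occurs.

**None of these exponents depends on $m$, $\gamma$ or $M$.** The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $m,\gamma,M,B$, but not on $L$. We take $\gamma$ so small that $\ell\ge\lambda$.

Define
$$\rho(y)=\langle y/R\rangle^{-2M},\qquad\|h\|_{X_j}=\sum_{|\alpha|\le M}\|\rho^{-j}\partial^\alpha h\|_{L^\infty},\quad j=1,2.$$
Then $\|h\|_{X_1}\le\|h\|_{X_2}$ and $\|hh'\|_{X_2}\lesssim\|h\|_{X_1}\|h'\|_{X_1}$. Multiplication by the polynomial $\rho^{-1}$ maps $X_2$ boundedly into $X_1$ and does not enlarge spectra.

**Lemma 3.3.** *Let $q$ be smooth and supported in $|\xi|\le20\lambda$, and let $j\in\{1,2\}$.*

*(i) If $|\partial^\alpha q|\lesssim_\alpha b\lambda^{-|\alpha|}$ for all $\alpha$, then $q(D)$ has norm $\lesssim b$ on $X_j$.*

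*(ii) Suppose that $q=0$ for $|\xi|\le1/(4\ell)$, and that $|\partial^\alpha q|\lesssim_\alpha b(\Lambda/|\xi|)^{|\alpha|}$ for all $\alpha$, where $1\le\Lambda\le R/\ell$. Then $q(D)$ has norm $\lesssim b\Lambda^3\lambda$ on $X_j$.*

The proof is in the Appendix. When a multiplier acts on functions with a known spectrum, we apply the lemma after inserting a smooth cutoff.

### 3.3. An unstable linear flow

Let
$$F_\theta=I+2\theta\,e_1\otimes e_2,\qquad G_\theta=(F_\theta^TF_\theta)^{-1},\qquad J_0w=(w_2,-w_1,0).$$
Let $S(\theta,\theta';k)$ be the propagator on $\mathbb C^3$ of
$$\frac{dz}{d\theta}=-\mathbb P(k)J_0G_\theta\Pi_{G_\theta}(k)z.\tag{3.1}$$
For integers $|j|\le2$, put
$$n_j=(0,j,2),\qquad\beta_j=\frac2{|n_j|}\in\Big(\frac12,1\Big],\qquad\mathbf p_j=\Big(1,-\frac2{|n_j|},\frac j{|n_j|}\Big).$$

**Lemma 3.4.** *Let $-\lambda\le\theta'\le\theta\le0$.*

*(i) $|\partial_k^\alpha S|\lesssim_\alpha\lambda^{C_0}e^{\theta-\theta'}(\lambda^{C_0}/|k|)^{|\alpha|}$.*

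*(ii) For $k=\pm n_j$ we have $|S|\lesssim\lambda^{C_0}e^{\beta_j(\theta-\theta')}$, and $e^{\beta_j\theta}\,\mathbb P(n_j)F_\theta^T\mathbf p_j$ solves (3.1).*

*(iii) The five matrices $\mathbf p_j\otimes\mathbf p_j$, together with $I$, form a basis of the symmetric matrices.*

*Proof.* The propagator fixes $k$ and preserves $k^\perp$. For $z\in k^\perp$, put $w=F_\theta^{-T}\Pi_{G_\theta}z$. Then $|w|$ and $|z|$ agree up to a factor $\lambda^{C_0}$. Since $F_\theta^{-T}J_0F_\theta^{-1}=J_0$, equation (3.1) becomes
$$\frac{dw}{d\theta}+(w_2,w_1,0)\in\mathbb C\,F_\theta^{-T}k,\qquad w\perp F_\theta^{-T}k.$$
Thus $\frac d{d\theta}|w|\le|w|$, which gives (i) for $\alpha=0$. The generator in (3.1) is homogeneous of degree zero in $k$, and each derivative of it costs $\lambda^{C_0}/|k|$. Duhamel's formula and induction give (i) for all $\alpha$.

For $k=\pm n_j$ we have $F_\theta^{-T}k=k$. Write $w=w_1e_1+w'\mathbf t$ with $\mathbf t=(0,2,-j)/|n_j|$. Then $\dot w_1=-\beta_jw'$ and $\dot w'=-\beta_jw_1$. The growing direction is $e_1-\mathbf t=\mathbf p_j$, which proves (ii).

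Finally, $\mathbf p_j=(1,-\cos\phi_j,\sin\phi_j)$ for five distinct angles $\phi_j$. As functions of the angle, the entries of $\mathbf p\otimes\mathbf p$ span the trigonometric polynomials of degree at most two. Hence the five matrices are independent. They all satisfy $\mathsf R_{11}=\mathsf R_{22}+\mathsf R_{33}$, and $I$ does not. ∎

## 4. Estimates on the velocity equation

### 4.1. The stirring and a truncated system

Fix a smooth nondecreasing function $\vartheta$ that equals $0$ near $0$ and $1$ near $1$. Put
$$e=\tfrac1{\sqrt3}(0,1,\sqrt2),\qquad\tilde G=e\otimes e+\eta(I-e\otimes e),\qquad G_*=\eta^{-2/3}\tilde G.$$
The pair $(G,J)$ runs through three stages.

- **Stage I** has length $\tau$. Here $G=G_{\theta(t)}$ and $J=\dot\theta J_0$, where $\theta(t)=-\lambda(1-\vartheta(t/\tau))$.
- **Stage II** has length $a^{-2}$. Here $G=I$ and $J=0$.
- **Stage III** has $J=0$. The matrix $G$ moves from $I$ to $G_*$ along $G_*^{\vartheta}$ in time $\tau$. It stays there for a time $\eta^{2/3}\lambda K^{-2}$, and returns to $I$ in time $\tau$.

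The total time is $T_0<\frac12$. We have $|F^{\pm1}|\le\lambda^{C_1}$ and $|A|+|\dot A|\le\lambda^{C_3}$, and $A=0$ near both endpoints.

Let $\chi$ be a smooth radial function that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Set
$$\chi_1=\chi(D/4\lambda),\qquad\chi_0=\chi(D/\lambda)-\chi(\ell D),\qquad\tilde\chi_0=\chi(D/2\lambda)-\chi(2\ell D).$$
Note that $\chi_0\tilde\chi_0=\chi_0$.

Let $\mathcal Z=\{n\in\{0\}\times\mathbb Z^2:\ 0<|n|\le M\}$. We look for a field of the form
$$z=\chi_0|D|\zeta_0+a\sum_{n\in\mathcal Z}\zeta_n\,e^{iKn\cdot y}.\tag{4.1}$$
The *mean* $\zeta_0\in X_2$ has spectrum in $1/(2\ell)\le|\xi|\le4\lambda$. The *waves* $\zeta_n\in X_1$ have spectra in $|\xi|\le8\lambda$. We write
$$[\zeta]=\sum_{n\in\mathcal Z}\lambda^{|n|}\|\zeta_n\|_{X_1}.$$

Expand $Q(z)=\sum_nQ_ne^{iKn\cdot y}$, where each $Q_n$ has spectrum in $|\xi|\le16\lambda$. A subscript $n$ on a multiplier means that its symbol is evaluated at $k=Kn+\xi$. With $\mathcal B=|D|^{-1}\mathbb P\operatorname{div}$, we consider
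$$\partial_t\zeta_0=\mathcal L\zeta_0-\tilde\chi_0\mathcal BQ_0,\qquad\partial_t\zeta_n=\mathcal L_n\zeta_n-a^{-1}\chi_1(\mathbb P\operatorname{div})_nQ_n\quad(n\in\mathcal Z).\tag{4.2}$$
This is an ordinary differential equation in a Banach space, with a quadratic vector field. Its solutions satisfy
$$\partial_tz-\mathcal Lz+\mathbb P\operatorname{div}Q(z)=\mathbb P\operatorname{div}Q',\tag{4.3}$$
where
$$Q'=(1-\chi_0)Q_0+\sum_{n\in\mathcal Z}\big((1-\chi_1)Q_n\big)e^{iKn\cdot y}+\sum_{|n|>M}Q_ne^{iKn\cdot y}.$$

Suppose that $|G^{\pm1}|\le\lambda^{C_i}$ with $i=0$ or $i=1$. Each derivative of the symbol of $\Pi_G$ then costs at most $\lambda^{C_i}/|k|$. By Lemma 3.3, $\Pi_G$ has norm at most $\lambda^{C_i}$ on the mean and on each wave. On the wave $n$, it differs from the constant matrix $\Pi_G(n)$ by an operator of norm at most $\lambda^{C_i}/K$. The same holds for $\mathbb P$ and $\mathbb PJ_0G\Pi_G$. The weight $\lambda^{|n|}$ is submultiplicative, so $[\,\cdot\,]$ behaves as an algebra norm.

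Given scalar functions $b_j\in X_1$ for $|j|\le2$, we take the initial data
$$\zeta_{\pm n_j}(0)=e^{-\beta_j\lambda}\,\mathbb P_{\pm n_j}\big(F_{-\lambda}^T\mathbf p_j\,\chi_1b_j\big),\tag{4.4}$$
with all other components zero. The field $z$ is divergence free, and it is real if the $b_j$ are real.

### 4.2. The effect of the three stages

**Proposition 4.1.** *Let the $b_j$ be complex valued with $\|b_j\|_{X_1}\lesssim\mu$. Then the solution of (4.2), (4.4) exists on $[0,T_0]$ and satisfies $[\zeta]+\|\zeta_0\|_{X_2}\le\lambda^{C_0}$ there. Moreover, $[\zeta(T_0)]\le e^{-c\lambda}$ for some $c=c(M)>0$, and*
$$\zeta_0(T_0)=-2\tilde\chi_0\mathcal B\sum_j(\chi_1b_j)^2\,\mathbf p_j\otimes\mathbf p_j+O_{X_2}(\lambda^{C_0}\delta).\tag{4.5}$$

*Proof.* **Stage I.** Put $\beta(n)=\beta_j$ for $n=\pm n_j$, and $\beta(n)=1$ for all other $n$, including $n=0$. We use the norm
$$\sup_{0\le t\le\tau}\Big(e^{-\theta(t)}\|\zeta_0\|_{X_2}+\sum_{n\in\mathcal Z}\lambda^{|n|}e^{-\beta(n)\theta(t)}\|\zeta_n\|_{X_1}\Big).$$
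Write Duhamel's formula with the propagator $S(\theta,\theta';D)$ for the mean and the matrices $S(\theta,\theta';n)$ for the waves. By Lemmas 3.3 and 3.4, their norms are at most $\lambda^{C_0}e^{\beta(n)(\theta-\theta')}$.

Three kinds of terms remain:

- Freezing the symbol at $n$ leaves a linear term of norm at most $\dot\theta\lambda^{C_0}/K$.
- The viscous term has norm at most $\lambda^{C_0}K^2$.
- The quadratic term has bilinear norm at most $\lambda^{C_0}a^2$.

The two linear terms do not couple different $n$. The quadratic term respects the time weights, because $\theta\le0$ and $\beta(n)+\beta(n')\ge1\ge\beta(n'')$ for all $n,n',n''$.

Since $\int\dot\theta\,dt=\lambda$, the Duhamel map is a contraction on a ball of radius $\lambda^{C_0}$, with constant $\lambda^{C_0}(K^{-1}+\tau a^2)\le\delta$. By Lemma 3.4(ii), at the end of the stage
$$\zeta_{\pm n_j}=\mathbf p_j\,\chi_1b_j\quad\text{and all other components vanish},\tag{4.6}$$
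up to an error $O(\lambda^{C_0}\delta)$ in the norm $[\zeta]+\|\zeta_0\|_{X_2}$.

**Stage II.** Here $Q=z\otimes z$. As long as the solution is bounded by $\lambda^{C_0}$,
$$[\partial_t\zeta]\le\lambda^{C_0}(K^2+aK),\qquad\partial_t\zeta_0=-a^2\tilde\chi_0\mathcal B\sum_{n\in\mathcal Z}\zeta_n\otimes\zeta_{-n}+O_{X_2}(\lambda^{C_0}).$$
The stage lasts $a^{-2}$, and $K/a=\delta$. Hence the waves change by $O(\lambda^{C_0}\delta)$, and a continuity argument keeps the solution bounded by $\lambda^{C_0}$. Inserting (4.6) and integrating in time, we find that the mean has the value (4.5) at the end of this stage.

**Stage III.** During each of the two transitions, the mean changes by at most $\tau\lambda^{C_1}a^2\le\delta$. Every term in the equation for a wave contains a wave factor. So, by Gronwall's inequality, $[\zeta]$ grows by at most a factor $2$.

While $G=G_*$, we use the time variable $t'=\eta^{-2/3}t$, shifted to run over $[0,\lambda K^{-2}]$. This replaces $G$ by $\tilde G$ in (4.2). Since $\sqrt2$ is irrational,
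$$c':=\min_{n\in\mathcal Z}(n\cdot e)^2>0.$$
Hence $\Pi_{\tilde G}(k)$ is smooth in $(k,\eta)$ for $k$ near $n\in\mathcal Z$, up to $\eta=0$. At $\eta=0$ the matrix $\tilde G\Pi_{\tilde G}(k)$ vanishes. By Lemma 3.3(i), on the waves we therefore have
$$\|\Pi_{\tilde G}\|\lesssim1,\qquad\|\tilde G\Pi_{\tilde G}\|\lesssim\eta.$$
On the mean, both operators have norm at most $\lambda^{C_1}$.

It follows that, as long as the solution is bounded by $\lambda^{C_0}$,
$$\partial_{t'}\zeta_n=-K^2(\tilde Gn\cdot n)\zeta_n+h_n,\qquad[h]\le\big(\lambda^{C_0}\eta aK+\lambda^{C_1}K\big)[\zeta],$$
$$\|\partial_{t'}\zeta_0\|_{X_2}\le\lambda^{C_0}\eta a^2+\lambda^{C_1}.$$
Multiply both coefficients on the right by the length $\lambda K^{-2}$ of the interval. Each product is at most
$$\lambda^{C_0}\eta\delta^{-2}+\lambda^{C_1}K^{-1}\le\lambda^{C_0}\delta.$$
Thus the mean changes by $O(\lambda^{C_0}\delta)$. Since $\tilde Gn\cdot n\ge c'$, the quantity $[\zeta]$ is multiplied by at most $2e^{-c'\lambda}$. ∎

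### 4.3. Prescribing the mean

Let $V$ satisfy (2.3), and put $V_c=\chi(y/\ell)V$. Then $\|V_c\|_{H^M}\lesssim\lambda^{3/2}$.

**Proposition 4.2.** *There are real $b_j$ with $\|b_j\|_{X_1}\lesssim\mu$ such that $\chi_0|D|\zeta_0(T_0)=\chi_0\mathbb PV_c$.*

*Proof.* Let $\psi=\tilde\chi_0|D|^{-1}\mathbb PV_c$. The dyadic piece of this multiplier at frequency $r\gtrsim1/\ell$ has a kernel $k_r$ with $\|\rho^{-2}k_r\|_{L^2}\lesssim r^{1/2}$. Also $\rho\sim1$ on the support of $V_c$. The Cauchy–Schwarz inequality gives $\|\psi\|_{X_2}\lesssim\lambda^2$.

We take
$$b_j=\mu\rho+\mu^{-1}\rho^{-1}r_j,$$
where the $r_j\in X_2$ have spectra in $|\xi|\le4\lambda$ and $\max_j\|r_j\|_{X_2}\le2\lambda^5$. Then
$$\chi_1b_j-b_j=\mu(\chi_1\rho-\rho)=O_{X_1}(\mu/R),\qquad b_j^2=\mu^2\rho^2+2r_j+\mu^{-2}\rho^{-2}r_j^2.$$

The term $\mu^2\rho^2$ is almost annihilated by $\tilde\chi_0$. Indeed, $\|\Delta\rho^2\|_{X_2}\lesssim R^{-2}$. Applying Lemma 3.3(ii) to $\tilde\chi_0\mathcal B\Delta^{-1}$, we see that its contribution to (4.5) is $O(\lambda\mu^2\ell^2R^{-2})$. The term quadratic in $r$ contributes $O(\lambda\mu^{-2}\lambda^{10})=O(\lambda^{-9})$. Therefore
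$$\zeta_0(T_0)=-4\tilde\chi_0\mathcal B\sum_jr_j\,\mathbf p_j\otimes\mathbf p_j+\mathcal E(r),\qquad\|\mathcal E(r)\|_{X_2}\le\lambda^{-8}.$$

Solutions of (4.2) depend holomorphically on their data, so $\mathcal E$ is holomorphic. By Cauchy's estimate, its Lipschitz constant on the ball of radius $\lambda^5$ is $O(\lambda^{-13})$. Both $\psi$ and $\mathcal E(r)$ are divergence free and have the spectrum allowed for $\zeta_0$.

For such a field $\phi$, the symmetric tensor
$$\mathcal D\phi=-|D|^{-1}(\nabla\phi+\nabla\phi^T)$$
satisfies $\mathcal B\mathcal D\phi=\phi$ and $\|\mathcal D\phi\|_{X_2}\lesssim\lambda\|\phi\|_{X_2}$. Let $\Gamma_j(\mathsf R)$ be the coefficient of $\mathbf p_j\otimes\mathbf p_j$ when $\mathsf R$ is expanded in the basis of Lemma 3.4(iii). The map
$$r\longmapsto\Big(-\tfrac14\Gamma_j\big(\mathcal D(\psi-\mathcal E(r))\big)\Big)_{|j|\le2}$$
is a contraction of the real ball of radius $\lambda^5$.

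The operator $\mathcal B$ annihilates scalar multiples of $I$. At the fixed point we thus have
$$\zeta_0(T_0)=\tilde\chi_0(\psi-\mathcal E)+\mathcal E.$$
Applying $\chi_0|D|$ and using $\chi_0\tilde\chi_0=\chi_0$ completes the proof. ∎

### 4.4. Proof of Theorem 2.3

Let $z$ be given by Proposition 4.2, and let $w$ be the corresponding field of Lemma 3.2. Put
$$U=-\tfrac13\operatorname{curl}\big(\chi(x/L)\,x\times Ax\big).$$
This field is divergence free, equals $Ax$ for $|x|\le L$, and vanishes for $|x|\ge2L$. By (4.3) and Lemma 3.2, $u=U+w$ solves the NSE on $[0,T_0]$ with the force
$$f=\big(\partial_tU+(U\cdot\nabla)U-\Delta U\big)+\operatorname{div}\big((U-Ax)\otimes w+w\otimes(U-Ax)\big)+F^{-T}(\operatorname{div}Q')(F^{-1}x).$$

Write $\Theta=\lambda^{C_4(m+1)}$, where $C_4$ may increase finitely many times. Choose $\gamma$ so small that $\Theta\le L^{\epsilon/2}$. Then choose $M\ge m+3$ with $\gamma M\ge m+3$. We estimate the three terms in $\dot H^\sigma$, $0\le\sigma\le m$, uniformly in time.

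*The stirring.* By scaling, $\partial_tU+(U\cdot\nabla)U$ is $O(\Theta L^{5/2-\sigma})$, and $\Delta U$ is $O(\Theta L^{1/2-\sigma})$.

*The cross term.* It is supported in $|x|\ge L$. There $|F^{-1}x|/R\ge\lambda|x|/L$, so
$$|\partial^\alpha w|\lesssim\Theta(\lambda|x|/L)^{-2M},\qquad|\alpha|\le m+1.$$
Its $H^m$ norm is therefore $O(\Theta\lambda^{-M}L^{5/2})$.

*The truncation.* Proposition 4.1 gives $\|Q_n\|_{X_1}\le\lambda^{C_2-|n|}$, and hence $\|Q_n\|_{H^M}\lesssim\lambda^{C_2-|n|}L^{3/2}$. The piece $\chi(\ell D)Q_0$ of $Q'$ contributes
$$O(\Theta\,\ell^{-1-\sigma}L^{3/2})=O(\Theta L^{1/2-\sigma}).$$
Every other piece has either $|n|>M$ or $|\xi|\ge\lambda$, and has total frequency $O(K)$. Together they contribute $O(\Theta\lambda^{-M}L^{3/2})$.

By the choice of $M$, every term except $\partial_tU+(U\cdot\nabla)U$ is $O(\Theta L^{1/2-\sigma})$.

It remains to correct the endpoints. By (4.4), $u(0)$ is exponentially small in $\lambda$ in $H^{m+2}$. At $t=T_0$ we have $A=0$ and $F=I$, and the waves are exponentially small. Up to these waves,
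$$V-u(T_0)=\mathbb P\big[(V-V_c)+\chi(\ell D)V_c+(1-\chi(D/\lambda))V_c\big].$$
By (2.3), the three terms have $\dot H^\sigma$ norms $O(\lambda^{2+\sigma}\ell^{-1/2-\sigma})$, $O(\lambda^{3/2}\ell^{-\sigma})$ and $O(\lambda^{3/2+\sigma-M})$. Each is $O(\Theta L^{1/2-\sigma})$.

For divergence-free $u',u''\in H^{m+2}$, consider the path $u'+\vartheta(t/t')(u''-u')$ on $[0,t']$. It solves the NSE with a force whose $L^1_t\dot H^\sigma$ norm tends to $\|u''-u'\|_{\dot H^\sigma}$ as $t'\to0$. We use one such short path from $0$ to $u(0)$, and another from $u(T_0)$ to $V$. Finally, we precede the whole construction by an interval of rest, so that the total time is $1$. This proves (2.4) and Remark 2.1. ∎

## 5. Existence time when $s>\frac52$

The following lemma is needed only under (B), and is proved in the Appendix. It modifies $v$ so that the force becomes flat at the singular time everywhere in space.

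**Lemma 5.1.** *Assume (B), and let $m,M,N$ be positive integers. There is a divergence-free field $h$ on $\mathbb R^3\times[0,1]$ such that*
$$|\partial_x^\alpha h|\le C\langle x\rangle^{-2-|\alpha|},\qquad|\alpha|\le M,$$
*and $v+h$ solves the NSE on $[0,1)$ with a force $\tilde g$ satisfying $\|\tilde g(t)\|_{H^m}\le C(1-t)^N$.*

**Proof of Theorem 2.1.** Suppose that $\mathcal N_0\le1$ and $\mathcal N_s\le H$. The energy inequality gives $\|u\|_{L^2}\le1$. By Lemma 3.1,
$$\frac d{dt}\|u\|_{\dot H^s}\le c_s\|u\|_{\dot H^s}^{1+\frac5{2s}}+\|f\|_{\dot H^s}.$$
Hence $\|u\|_{\dot H^s}\le2H$ up to a time $c_sH^{-5/(2s)}$. This is the lower bound.

For the upper bound, fix an integer $m\ge s$ and $0<\epsilon<1$. Take $\gamma<\epsilon/2$ and $M$ as in Theorem 2.3. We claim that for all large $L$ there is a solution starting from rest with
$$T^*\le L^\epsilon,\qquad\mathcal N_\sigma\le2L^{\frac52-\sigma+\epsilon}\quad(0\le\sigma\le m).\tag{5.1}$$

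Under (A), the singular datum $V$ satisfies (2.3) with a constant $B$ independent of $L$. We steer the solution to $V$ by Theorem 2.3, and set $f=0$ afterwards. This gives (5.1).

Under (B), apply Lemma 5.1 with $N\ge d(1+m/\gamma)$. Put $t_1=1-\lambda^{-1/d}$ and
$$v^\lambda(x,t)=\lambda^{-1}(v+h)(x/\lambda,\,t_1+t/\lambda^2).$$
By (2.2), $|\partial^\alpha v(\cdot,t_1)|\le C_\alpha\lambda^{1+|\alpha|}$. Since $v$ has compact support, $V=v^\lambda(0)$ satisfies (2.3) with $B$ independent of $L$. The solution $v^\lambda$ blows up before time $\lambda^2$. Its force has $L^1_t\dot H^\sigma$ norm $O(\lambda^{1/2-N/d})=O(L^{-m})$. We steer to $V$ and then follow $v^\lambda$, setting the force to zero after the singular time. This gives (5.1) again.

Now apply (2.1) with $\kappa=4L^{5+2\epsilon}$. The rescaled solution has
$$\mathcal N_0\le1,\qquad\mathcal N_s\le4^sL^{s(4+2\epsilon)}=:H,\qquad T^*\le L^{-10}.$$
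Thus $\mathcal T_s(H)\le C_sH^{-5/(s(2+\epsilon))}$ for all large $H$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

Corollary 2.1 is the contrapositive of Theorem 2.1 under (A).

**Proof of Corollary 2.2.** Let $u$ satisfy (5.1), and put $\alpha=cL^{-1-\epsilon}$. Then $\alpha u(Lx,\alpha Lt)$ solves the NSE with viscosity $\nu=\alpha/L$. Its force has $L^1_t\dot H^\sigma$ norm
$$\alpha L^{\sigma-\frac32}\mathcal N_\sigma\le2c,\qquad0\le\sigma\le m.$$
For small $c=c(m)$, the $L^1_tH^m$ norm is therefore at most $1$. The blow-up time is at most $c^{-1}L^{2\epsilon}$, which is less than $\nu^{-\epsilon}$ for large $L$. ∎

**Proof of Theorem 2.2.** Let $(v,g)$ be as in Theorem O. Fix an integer $m\ge s$ and $\epsilon=\frac12\min\{1,s-\frac52\}$. Take $\gamma$ as in Theorem 2.3, so small that
$$L^{\frac52-s+\epsilon}\le\lambda^{-\frac12-s}.$$

The energy inequality gives $\nabla v\in L^2(\mathbb R^3\times(0,1))$. Hence there is $t_0\in[1-2/\lambda,\,1-1/\lambda]$ with $\|\nabla v(t_0)\|_{L^2}^2\lesssim\lambda$. The rescaled solution
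$$v^\lambda(x,t)=\lambda^{-1}v(x/\lambda,\,t_0+t/\lambda^2)$$
has initial data bounded in $\dot H^1$, and a force bounded in every $H^k$, uniformly in $\lambda$.

The classical $H^1$ theory and parabolic smoothing give a time $t_1\sim1$ at which all derivatives of $V=v^\lambda(t_1)$ are bounded uniformly in $\lambda$. Since $V$ is supported in $|x|\lesssim\lambda$, it satisfies (2.3). The solution $v^\lambda$ blows up within time $2\lambda$. Over that time its force has $L^1_t\dot H^\sigma$ norm $O(\lambda^{-1/2-\sigma})$.

Steering to $V$ and then following $v^\lambda$, we obtain a solution with
$$T^*\lesssim\lambda,\qquad\mathcal N_0\le2L^3,\qquad\mathcal N_s\lesssim\lambda^{-\frac12-s}.$$
Rescale by $\kappa=4L^6$. Then $\mathcal N_0\le1$ and $\mathcal N_s\le H:=C\kappa^{s-1/2}\lambda^{-1/2-s}$, while
$$T^*H^{\frac4{2s-1}}\lesssim\lambda^{1-\frac{4s+2}{2s-1}}\le\lambda^{-1}.$$
Both $H$ and $\lambda$ are constant multiples of positive powers of $L$, and the theorem follows. ∎

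## 6. Appendix

**Proof of Lemma 3.3.** We have $\rho(y)^{-j}\lesssim\rho(y-y')^{-j}\rho(y')^{-2}$. So convolution with a kernel $k$ has norm $\lesssim\int|k|\rho^{-2}$ on $X_j$.

In case (i), $|k(y)|\lesssim_Nb\lambda^3\langle\lambda y\rangle^{-N}$ for every $N$, and the claim follows.

In case (ii), the dyadic piece of $q$ at frequency $r$ has a kernel with
$$|k_r(y)|\lesssim_Nb\,r^3\langle ry/\Lambda\rangle^{-N}.$$
Since $\Lambda/r\lesssim\Lambda\ell\le R$, we get $\int|k_r|\rho^{-2}\lesssim b\Lambda^3$. The number of pieces is $O(\log L)=O(\lambda)$. ∎

**Proof of Lemma 5.1.** We construct $h=\sum_{i=0}^N(t-1)^ih_i(x)$ with each $h_i$ vanishing to high order at the origin.

*Step 1: the recursion.* Let $Y_k$ be the Fréchet space of fields in $C^{k,1/2}(\mathbb R^3)$ with the following properties:

- they are smooth away from the origin;
- their derivatives of order at most $k$ vanish at the origin;
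- they satisfy $|\partial^\alpha h|\le C_\alpha|x|^{-2-|\alpha|}$ for $|x|\ge1$ and all $\alpha$.

By (2.2), multiplying an element of $Y_k$ by a fixed derivative of $v$ gives a function with any prescribed finite regularity and order of vanishing at $x=0$, provided $k$ is large enough.

Let $v_i$ and $g_i$ be the Taylor coefficients of $v$ and $g$ at $t=1$. The $g_i$ are flat at the origin. Put
$$E_i=\Delta h_i-g_i-\sum_{j+l=i}\operatorname{div}(v_j\otimes h_l+h_l\otimes v_j+h_j\otimes h_l).$$
Choose $k_N\ge M$ large, and then $k_{N-1}<\dots<k_0$ increasing so fast that $h_l\in Y_{k_l}$ for $l\le i$ implies $E_i\in Y_{k_{i+1}}$.

Suppose that we can solve
$$(i+1)h_{i+1}=\mathbb PE_i\in Y_{k_{i+1}},\qquad0\le i<N.\tag{6.1}$$
Then $v+h$ solves the NSE with the force
$$\tilde g=g+\partial_th-\Delta h+\operatorname{div}(v\otimes h+h\otimes v+h\otimes h)+\sum_{i<N}(t-1)^i(I-\mathbb P)E_i,$$
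the last sum being a gradient. For $k_N$ large, $\tilde g$ is of class $C^{N+m}$ on $\mathbb R^3\times[0,1]$, and its derivatives are $O(|x|^{-2})$ at infinity. By (6.1), its first $N$ Taylor coefficients at $t=1$ vanish. The lemma then follows from Taylor's formula.

*Step 2: finitely many conditions.* By the standard estimates for singular integrals, $\mathbb PE_i$ has all the properties defining $Y_{k_{i+1}}$, except possibly the vanishing at the origin. Its derivatives at the origin are linear functions of the absolutely convergent integrals
$$\mathsf m_i(\Phi)=\int\nabla\Phi\cdot E_i\,dx,\qquad\Phi\in\mathcal H_i:=\operatorname{span}\{\partial^\alpha|x|^{-1}:\ 1\le|\alpha|\le k_{i+1}+1\}.$$

Modify (6.1) by subtracting from $\mathbb PE_i$ a divergence-free field in $C_c^\infty$ that has the same Taylor polynomial of degree $k_{i+1}$ at the origin and depends linearly on $\mathsf m_i$. The modified recursion is defined for every divergence-free $h_0\in C_c^\infty(\mathbb R^3\setminus\{0\})$. It gives continuous maps $h_0\mapsto\mathsf m_i\in\mathcal H_i^*$. It suffices to find $h_0$ for which all the $\mathsf m_i$ vanish.

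*Step 3: changing one condition.* Fix $j<N$. Consider the functionals $\Phi\mapsto\partial_e^2\Phi(x)$ on $\mathcal H_j$, where $|e|=1$ and $x$ lies in a fixed ball away from the origin. They positively span $\mathcal H_j^*$. Otherwise some nonzero $\Phi\in\mathcal H_j$ would be convex in that ball. Being harmonic, it would be affine there, hence everywhere, which contradicts its decay.

Positive spanning is an open condition. So there are finitely many bump functions $\varphi_\iota$ with disjoint supports away from the origin, and unit vectors $e_\iota$, such that the functionals
$$\Phi\longmapsto\int\varphi_\iota^2\,\partial_{e_\iota}^2\Phi\,dx$$
positively span $\mathcal H_j^*$. Choose unit vectors $\nu_\iota\perp e_\iota$. For a large parameter $\omega$, add to $h_0$ the field
$$\phi=\omega^{-j-1}\operatorname{curl}\sum_\iota c_\iota\varphi_\iota\,(e_\iota\times\nu_\iota)\sin(\omega\nu_\iota\cdot x).$$
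Its leading part is $\omega^{-j}\sum_\iota c_\iota\varphi_\iota e_\iota\cos(\omega\nu_\iota\cdot x)$.

Let $W^\beta$ denote finite sums of terms $\omega^\beta A(x,\omega)e^{in\omega\nu_\iota\cdot x}$, where $n\ne0$ and $A$ is bounded in $C^\infty$ and supported in $\operatorname{supp}\varphi_\iota$. Let $O^\beta$ denote terms of size $O(\omega^\beta)$ in the relevant space $Y_k$.

The Laplacian raises the order in $W$ by two. Expansion of the symbol shows that $\mathbb P$ preserves $W^\beta$, up to errors of arbitrarily high order in $\omega^{-1}$. Pairings of $W^\beta$ with $\nabla\Phi$ are negligible to every order. Moreover,
$$\operatorname{div}(W^\beta\otimes O^{\beta'})\subset W^{\beta+\beta'+1},\qquad\operatorname{div}(W^\beta\otimes W^{\beta'})\subset W^{\beta+\beta'+1}+O^{\beta+\beta'},$$
and the first inclusion also holds with the factors interchanged.

Induction on $i\le j$ now shows that $h_i$ changes by
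$$\frac{(-\omega^2)^i}{i!}\phi+W^{2i-j-1}+O^{2i-2j-2},$$
and that the non-oscillatory part of $E_i$ changes by $O^{2i-2j}$. For $i=j$, the leading non-oscillatory term comes from the products of the displayed multiples of $\phi$. It equals
$$-\frac{(-2)^j}{2\,j!}\operatorname{div}\sum_\iota c_\iota^2\varphi_\iota^2\,e_\iota\otimes e_\iota.$$
Consequently, as $\omega\to\infty$, the changes in $\mathsf m_0,\dots,\mathsf m_{j-1}$ tend to zero, while the change in $\mathsf m_j(\Phi)$ tends to
$$\frac{(-2)^j}{2\,j!}\sum_\iota c_\iota^2\int\varphi_\iota^2\,\partial_{e_\iota}^2\Phi\,dx.$$
The convergence is uniform over compact families of $h_0$ and $c_\iota$. By positive spanning, this limit can be any element of $\mathcal H_j^*$, with the $c_\iota$ depending continuously on that element.

*Step 4: conclusion.* Let $y=(y_0,\dots,y_{N-1})$ range over the product of the closed unit balls of the spaces $\mathcal H_i^*$. Start from $h_0=0$ and apply Step 3 for $j=0,\dots,N-1$ in turn. At step $j$, move $\mathsf m_j$ to $y_j$, taking $\omega$ so large that the errors introduced in $\mathsf m_0,\dots,\mathsf m_j$ are at most $1/N$.

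This produces a continuous family $h_0(y)$ with $|\mathsf m_i(h_0(y))-y_i|\le1$ for all $i$. By Brouwer's theorem, the map $y\mapsto y-\mathsf m(h_0(y))$ has a fixed point. At that point all the $\mathsf m_i$ vanish. ∎

## References

1. A. Agrachev, A. Sarychev, Controllability of 2D Euler and Navier–Stokes equations by degenerate forcing, Comm. Math. Phys. 265 (2006), 673–697.
2. L. Alpöge, T. Buckmaster, announcement of unforced Type I blowup, version of 20 November 2026, as reported in [15, Section 1.4].
3. A. Biswas, J. Hudson, J. Tian, Persistence time of solutions of the three-dimensional Navier–Stokes equations in Sobolev–Gevrey classes, arXiv preprint, December 2019.
4. J. Bourgain, N. Pavlović, Ill-posedness of the Navier–Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233–2247.
5. S. Cao, Z. Chi, P. Nie, Density of forces producing Navier–Stokes blowup, arXiv:2609.10262.
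6. A. Cheskidov, K. Zaya, Lower bounds of potential blow-up solutions of the three-dimensional Navier–Stokes equations in $\dot H^{3/2}$, J. Math. Phys. 57 (2016), 023101.
7. M. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data, arXiv preprint, 2025.
8. P. Constantin, M. Ignatova, V. Vicol, Regularity of asymptotically axisymmetric solutions to the 3D Navier–Stokes equations with analytic forcing, arXiv:2609.20803.
9. D. Córdoba, L. Martínez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force, arXiv preprint, 2023.
10. J.-M. Coron, Control and Nonlinearity, American Mathematical Society, 2007.
11. J. Cortissoz, J. Montero, Lower bounds for possible singular solutions for the Navier–Stokes and Euler equations revisited, J. Math. Fluid Mech. 20 (2018), 1–5.
12. A. Craik, W. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier–Stokes equations, Proc. Roy. Soc. London A 406 (1986), 13–26.
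13. C. De Lellis, L. Székelyhidi, Dissipative continuous Euler flows, Invent. Math. 193 (2013), 377–407.
14. Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing, arXiv:2611.41379.
15. Z. Lei, X. Ren, Finite-time blowup of Navier–Stokes with Gevrey forcing, arXiv:2612.23519.
16. D. McCormick, E. Olson, J. Robinson, J. Rodrigo, A. Vidal-López, Y. Zhou, Lower bounds on blowing-up solutions of the three-dimensional Navier–Stokes equations in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$, SIAM J. Math. Anal. 48 (2016), 2119–2132.
17. OpenAI, Finite time blowup for Navier–Stokes, manuscript, 8 September 2026.
18. J. Robinson, W. Sadowski, R. Silva, Lower bounds on blow up solutions of the three-dimensional Navier–Stokes equations in homogeneous Sobolev spaces, J. Math. Phys. 53 (2012), 115618.
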